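# TWO SHORT PROOFS ON COMPOSITION OF POINTS AND FINITE GENERATION FOR CUBIC SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a smooth cubic surface over a field $k$. Kanevsky and Manin examined two analogues of the Mordell–Weil theorem for $V$. They showed that on a minimal surface with infinitely many rational points, the reflections generate a group that is not finitely generated. They also showed that, if $k$ is finitely generated and $V$ blows down to a plane, the rational points off the contracted lines are finitely generated under a modified composition law. We prove both results directly. The first proof is an induction on degree, which needs neither a presentation of the birational automorphism group nor amalgamated products. The second works over any field and gives three generators when the field is infinite.

## §1. Introduction

**1.1. Two composition laws.** Let $V\subset\mathbf P^3$ be a smooth cubic surface over $k$. We write $z=x\circ y$ when a line cuts out the cycle $x+y+z$ on $V$, and use the same notation on plane cubic curves. The *reflection* with centre $x$ is the birational involution $t_x:y\mapsto x\circ y$. Let $\operatorname{Bir}V$ be the group of birational self-maps defined over $k$, and let $B(V)$ be the subgroup generated by the $t_x$ with $x\in V(k)$.

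Suppose that a birational morphism $p:V\to\mathbf P^2$ over $k$ is given. Let $C$ be a plane section over $k$ that contains no contracted line. Then $p$ embeds $C$ as a plane cubic, and the *modified composition* of [M2] is
$$x\circ_{(C,p)}y=(p|_C)^{-1}\bigl(p(x)\circ p(y)\bigr).$$
As in [M2] and [KM], the section $C$ through $x$ and $y$ may be chosen anew at each step.

The next two theorems contain the two results announced in the abstract of [KM]. Their precise forms there are 2.7 and Theorem 5.2.

**1.2. Theorem.** *Let $V$ be minimal over a perfect field $k$, and let $V(k)$ be infinite. Then no subgroup of $\operatorname{Bir}V$ containing $B(V)$ is finitely generated.*

**1.3. Theorem.** *Let $k$ be any field, $p:V\to\mathbf P^2$ a birational morphism over $k$, and $U$ the complement of the contracted lines. Then $U(k)$ is finitely generated under the operations $\circ_{(C,p)}$, applied only to pairs of distinct points already constructed. If $k$ is infinite, three generators suffice.*

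**1.4. Earlier work and plan of the paper.** The proof of Theorem 1.2 in [KM] rests on two substantial results. One is Manin's presentation of $\operatorname{Bir}V$ ([M1], Chapter V). The other is Kanevsky's decomposition of reflection groups into amalgamated products [K]. A deduction from the presentation is already indicated in [M2], 1.4. Once the presentation is known, counting generators modulo 2 is enough (compare [KM], 2.8), so the difficulty lies in the completeness of the relations. Such presentations can now also be obtained from the Sarkisov program ([I], [LZ]).

In §2 we do without a presentation. Over $\bar k$, we lower the degree of a birational map by reflections until it becomes linear, and show that the centres used do not depend on any choices. Working over $\bar k$ removes the generators attached to conjugate pairs of points. The one configuration left to examine consists of two points at which the degree can be lowered, and Bézout's theorem settles it.

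Several ingredients are known. Lemmas 2.2 and 2.3(a) are the untwisting method of Noether, Segre and Manin ([M1]; [KSC], Chapter 2), and the identity in Lemma 2.4 is Manin's. We reprove them. Comparing two reductions of one object is the principle of Newman's lemma [N] and is familiar in the study of relations between birational maps. The final arguments with supports and parities follow [KM], §2.

For finitely generated fields, the finiteness statement of Theorem 1.3 is obtained in [M2] and [KM] from the coordinatization of Desarguesian planes. In §3 we keep Manin's twisted cubics and his choice of a section through the point to be constructed. We observe that this choice produces all rational points of a twisted cubic from two of them. This removes both the coordinatization and the hypothesis on $k$. We make no new claim about generation under the unmodified law $\circ$; see [S] for surfaces with two skew rational lines.

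Throughout, $H=-K_V$ is the class of a plane section, and $V^\circ$ is the complement of the 27 lines of $V_{\bar k}$. Besides intersection theory on surfaces, the two proofs use these standard facts ([M1], Chapter IV; [KSC], Chapter 2):

* The group $A$ of projective automorphisms of $V_{\bar k}$ is finite.
* A birational morphism $V_{\bar k}\to\mathbf P^2$ contracts six disjoint lines.
* If $V$ is minimal over a perfect field, every Galois-invariant divisor class is a multiple of $H$.

## §2. Centres of a birational map and generators of reflection groups

**2.1. Notation.** Until the end of the proof of Theorem 2.6, we work over $\bar k$ with an arbitrary smooth cubic surface $V$.

For a birational self-map $g$, let $M_g$ be the linear system without fixed components that defines $g:V\dashrightarrow V\subset\mathbf P^3$. Let $G$ be the set of those $g$ for which $M_g\subset|dH|$ for some $d$. We call $d=d(g)\ge1$ the *degree* of $g$. Since $\dim M_g=3$, the elements of degree 1 are exactly those of $A$. Also $M_{ag}=M_g$ for $a\in A$.

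Let $m_x(g)$ be the multiplicity at $x$ of a general member of $M_g$, and put
$$e_x(g)=m_x(g)-d(g).$$
Base points will always include infinitely near ones.

For $x\in V^\circ$, the tangent plane section $R_x$ is singular at $x$. It contains no line, since the residual conic would be singular at $x$ and hence consist of lines through $x$. Thus $R_x$ is an integral cubic with a double point at $x$.

**2.2. Lemma.** *Let $g\in G$ and $x\in V^\circ$. Then $gt_x\in G$, and*
$$d(gt_x)=2d(g)-m_x(g),\qquad m_x(gt_x)=3d(g)-2m_x(g).$$
*The base points of $g$ and of $gt_x$ other than $x$ correspond bijectively, with equal multiplicities. If a line cuts out three distinct points $x,y,z$ on $V$, then $m_z(gt_x)=m_y(g)$.*

**Proof.** Let $X$ be the blow-up of $x$, with exceptional curve $E$. No line of $V$ passes through $x$, so projection from $x$ is a finite morphism $X\to\mathbf P^2$ of degree 2, given by $|H-E|$. The curve $E$ and the strict transform of $R_x$, of class $H-2E$, lie over the same line. The covering is therefore separable, and its involution $\tau$, which lifts $t_x$, exchanges these two curves. As $\tau$ preserves $H-E$,
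$$\tau^*(dH-mE)=(2d-m)H-(3d-2m)E.$$
The automorphism $\tau$ carries the strict transform of $M_g$ to that of $M_{gt_x}$, and it exchanges $y$ and $z$. All the assertions follow. ∎

In terms of $e$, the formulas read
$$d(gt_x)=d(g)-e_x(g),\qquad e_x(gt_x)=-e_x(g),\qquad e_z(gt_x)=e_x(g)+e_y(g).\tag{2.1}$$

**2.3. Lemma.** *(a) If $g\in G$ and $d(g)>1$, then $e_x(g)>0$ for some $x\in V^\circ$.*

*(b) $G$ is a group. It consists of the products $at_{x_1}\cdots t_{x_n}$ with $a\in A$ and $x_i\in V^\circ$.*

*(c) We have $e_x(g)\ne0$ for all $g\in G$ and $x\in V^\circ$.*

**Proof.** (a) Put $d=d(g)$ and blow up all base points, of multiplicities $m_i$. The map $g$ becomes a birational morphism. The pull-back $D$ of $H$ under this morphism satisfies $D^2=3$ and $-K\cdot D=3$, that is,
$$\sum m_i^2=3d^2-3,\qquad \sum m_i=3d-3.$$
Hence $\sum m_i^2=(d+1)\sum m_i>0$, and some $m_i$ exceeds $d$. Multiplicities do not increase under blowing up, so $m_x(g)>d$ at a point $x$ of $V$ itself. A line of $V$ has intersection number $d$ with $M_g$, so $x\in V^\circ$.

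(b) The products lie in $G$ by Lemma 2.2. They exhaust $G$ by (a), (2.1) and induction on the degree. They form a group because $at_xa^{-1}=t_{a(x)}$.

(c) For an element of $A$, all multiplicities are divisible by 3 and the degree is not. By Lemma 2.2, this property passes from $g$ to $gt_x$. By (b) it holds on all of $G$, so $m_x(g)\ne d(g)$. ∎

Call a sequence $(x_1,\dots,x_n)$ in $V^\circ$ a *descent* of $g$ if the degrees of
$$g,\quad gt_{x_1},\quad\dots,\quad gt_{x_1}\cdots t_{x_n}$$
strictly decrease. Call it *complete* if the last degree is 1. By Lemma 2.3(a), every $g\in G$ has a complete descent.

**2.4. Lemma.** *Let $g\in G$, and let $x,y\in V^\circ$ be distinct points with $e_x(g)>0$ and $e_y(g)>0$. Then $z=x\circ y$ lies in $V^\circ$, both $(x,z,y)$ and $(y,z,x)$ are descents of $g$, and*
$$t_xt_zt_y=t_yt_zt_x.$$

**Proof.** Write $d,m_x,m_y$ for the numbers attached to $g$, so that $m_x,m_y>d$.

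If $z=x$, then $y\in R_x$, and intersecting $R_x$ with $M_g$ gives $3d\ge2m_x+m_y$. This is false, so $z\ne x$. Likewise $z\ne y$.

Suppose that $z$ lies on a line $L\subset V$. The plane spanned by $L$ and $x$ contains $y$, and it cuts out $L$ and a conic through $x$ and $y$. This conic is irreducible because $x\in V^\circ$. Intersecting it with $M_g$ gives $2d\ge m_x+m_y$, which is again false. Thus $z\in V^\circ$.

Now (2.1) gives
$$e_z(gt_x)=e_x(g)+e_y(g)>0,\qquad e_y(gt_xt_z)=e_z(gt_x)+e_x(gt_x)=e_y(g)>0.$$
So $(x,z,y)$ is a descent, and by symmetry so is $(y,z,x)$.

Finally, a general plane section $C$ through $x,y,z$ is integral and smooth at these points. Identify its smooth points with their classes in $\operatorname{Pic}C$. Reflection in $q\in\{x,y,z\}$ acts on $C$ by $u\mapsto H-q-u$. Hence $t_xt_zt_y$ acts by $u\mapsto H-x-y+z-u$, which is symmetric in $x$ and $y$. ∎

**2.5. Definition–Lemma.** *For $g\in G$, the zero-cycle $\delta(g)=x_1+\dots+x_n$ is the same for all complete descents $(x_1,\dots,x_n)$ of $g$. Moreover,*
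$$\delta(gt_x)=\delta(g)\pm x\qquad\text{for all }x\in V^\circ.\tag{2.2}$$

**Proof.** We use induction on $d(g)$. In degree 1 the only descent is empty.

Otherwise, take two complete descents, beginning with $x$ and $y$. By induction their cycles are $x+\delta(gt_x)$ and $y+\delta(gt_y)$. These agree if $x=y$. If $x\ne y$, apply Lemma 2.4 and put $h=gt_xt_zt_y=gt_yt_zt_x$. By induction again,
$$\delta(gt_x)=z+y+\delta(h),\qquad \delta(gt_y)=z+x+\delta(h).$$
So both cycles equal $x+y+z+\delta(h)$.

By Lemma 2.3(c) and (2.1), the maps $g$ and $gt_x$ have different degrees. The one of larger degree has a complete descent that begins with $x$ and passes through the other. This proves (2.2). ∎

**2.6. Theorem.** *If $N\subset G$ is a finitely generated subgroup, then the cycles $\delta(g)$, $g\in N$, are all supported on one finite set.*

**Proof.** Write the generators as in Lemma 2.3(b). Choose a finite $A$-stable set $S\subset V^\circ$ containing all the centres that occur. The products $at_{s_1}\cdots t_{s_n}$ with $a\in A$ and $s_i\in S$ form a group $G_S$ containing $N$. By (2.2), the cycle of such a product is $\pm s_1\pm\dots\pm s_n$. ∎

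**Proof of Theorem 1.2.** For $g\in\operatorname{Bir}V$ the class of $M_g$ is Galois invariant, so $\operatorname{Bir}V\subset G$ by minimality. No line of $V$ is defined over $k$, so each line contains at most one $k$-point. Hence $V^\circ(k)$ is infinite. Since $\delta(t_x)=x$ for every $x\in V^\circ(k)$, Theorem 2.6 shows that no finitely generated subgroup of $G$ contains $B(V)$. ∎

**2.7. Examples.** The cycle $\delta$ also handles the other subgroups in [KM], 2.7 and 2.10. Keep the hypotheses of Theorem 1.2, and let $B(V)\subset N\subset\operatorname{Bir}V$.

(a) *The commutator subgroup of $N$ is not finitely generated.* Otherwise it lies in some $G_S$ with $S$ finite. Take distinct $x,y\in V^\circ(k)\setminus S$. The cycle of the commutator $(t_xt_y)^2$ is supported both on $S$ and on $\{x,y\}$, so it is zero. Thus $(t_xt_y)^2\in A$, and $t_xt_y$ and $t_yt_x$ have the same linear system. But by Lemma 2.2, the only base point of multiplicity 6 is $y$ for the first map and $x$ for the second.

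(b) Let $B_1(V)$ be the normal closure in $B(V)$ of the products $t_xt_yt_z$, and $B_0(V)$ that of the products $t_xt_yt_zt_{x'}t_yt_{z'}$. Here $(x,y,z)$ and $(x',y,z')$ range over collinear triples of $k$-points. *None of $N$, $B_0(V)$, $B_1(V)$ is generated by the conjugates of finitely many elements.*

For an $A$-orbit $O\subset V^\circ$, let $\psi_O(at_{x_1}\cdots t_{x_n})$ be the number of indices $i$ with $x_i\in O$, modulo 2. By (2.2), this is a well defined homomorphism $G\to\mathbf Z/2$. Any finite set of elements, together with their conjugates, is killed by all but finitely many $\psi_O$. So it suffices to see that infinitely many $\psi_O$ are nonzero on each of the three groups.

For $N$, use the elements $t_x$. For the other two, recall that a smooth cubic surface with a rational point is unirational [Ko]. As $k$ is infinite, $V(k)$ is Zariski dense. For general $x,y,x'\in V(k)$, the five points above lie in $V^\circ$, and only $x$ belongs to the orbit $Ax$. Then $\psi_{Ax}$ equals 1 on both products.

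## §3. Birationally trivial surfaces: three generators

**3.1. Setup.** Let $V,p,U$ be as in Theorem 1.3. If $k$ is finite, so is $U(k)$, and there is nothing to prove. Assume that $k$ is infinite.

Let $Z\subset\mathbf P^2(\bar k)$ be the set of six points blown up by $p$. A *$p$-line* is a curve $\Gamma=p^{-1}(l)$, where $l$ is a $k$-line disjoint from $Z$. It is isomorphic to $l$ and has degree 3 in $\mathbf P^3$. Thus it is a twisted cubic and meets every plane in at most three points.

Call two distinct points of $V$ a *free pair* if the line joining them in $\mathbf P^3$ meets none of the 27 lines.

**3.2. Lemma.** *Let $\Gamma=p^{-1}(l)$ be a $p$-line.*

*(a) A point $x\in V^\circ$ forms a free pair with all but finitely many $y\in\Gamma$.*

*(b) If $x,y\in\Gamma(k)$ form a free pair, then every other $z\in\Gamma(k)$ equals $x\circ_{(C,p)}y$ for some geometrically integral plane section $C$ over $k$.*

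**Proof.** (a) If the line $xy$ meets a line $L\subset V$, then $y$ lies in the plane spanned by $x$ and $L$. Each of these 27 planes meets $\Gamma$ in at most three points.

(b) Let $C$ be cut out by a $k$-plane through $x,y,z$. Every line in this plane meets the line $xy$, so none lies on $V$. Hence $C$ is geometrically integral. The line $l$ meets the integral cubic $p(C)$ in the three distinct points $p(x),p(y),p(z)$. These are therefore smooth points of $p(C)$, and $p(z)=p(x)\circ p(y)$. ∎

**3.3. Proof of Theorem 1.3.** Choose a $p$-line $\Gamma_0$ and, by Lemma 3.2(a), a free pair $a,b\in\Gamma_0(k)$. Choose also $c\in V^\circ(k)\setminus\Gamma_0$. Let $Q$ be the set generated by $a,b,c$. By Lemma 3.2(b), it contains $\Gamma_0(k)$.

For all but finitely many $y\in\Gamma_0(k)$, the pair $c,y$ is free and the line through $p(c)$ and $p(y)$ misses $Z$. So $Q$ contains all $k$-points of infinitely many $p$-lines through $c$.

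Now let $z\in U(k)$, $z\ne c$, and take a $p$-line $\Gamma$ through $z$ that avoids $c$. It meets the $p$-lines just found in pairwise distinct $k$-points, so $Q\cap\Gamma$ is infinite. In particular $Q\cap\Gamma$ contains a point of $V^\circ$, and hence a free pair by Lemma 3.2(a). By Lemma 3.2(b), $z\in Q$.

Only distinct points have been composed. ∎

For infinite $k$ the number three is optimal, since everything generated by two points lies over one line of $\mathbf P^2$.

**3.4. The operations $\circ_{(T,\Lambda)}$.** Theorem 5.7.2 of [KM] restates the finiteness result for another operation, which we can also treat directly.

Let $l_1,l_2$ be two contracted lines, and let $m\subset V$ be the strict transform of the line joining their images. Put $\Lambda=(l_1,l_2,m)$. Let $T$ be a plane containing no line of $V$. It meets $l_1,l_2,m$ in smooth points $x,y,z$ of $C=T\cap V$. For smooth points $u,w$ of $C$, one sets
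$$u\circ_{(T,\Lambda)}w=(x\circ y)\circ\bigl(z\circ(u\circ w)\bigr),$$
with compositions taken on $C$.

In $\operatorname{Pic}C_{\bar k}$ we have $u\circ w=H-u-w$, so the right side has class $x+y+z-u-w$. Since $l_1+l_2+m$ is the pull-back of a line under $p$, this is also the class of $u\circ_{(C,p)}w$. The two operations thus coincide on every section used in 3.3. Therefore Theorem 1.3 holds for $\circ_{(T,\Lambda)}$, with $\Lambda$ fixed and the same generators.

## References

[I] V. A. Iskovskikh. *Factorization of birational maps of rational surfaces from the viewpoint of Mori theory.* Russian Math. Surveys 51:4 (1996), 585–652.

[K] D. S. Kanevskii. *The structure of groups connected with automorphisms of cubic surfaces.* Math. USSR-Sbornik 32:2 (1977), 252–264.

[KM] D. Kanevsky, Yu. Manin. *Composition of points and Mordell–Weil problem for cubic surfaces.* arXiv:math/0011198.

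[Ko] J. Kollár. *Unirationality of cubic hypersurfaces.* J. Inst. Math. Jussieu 1 (2002), 467–476.

[KSC] J. Kollár, K. E. Smith, A. Corti. *Rational and Nearly Rational Varieties.* Cambridge University Press, 2004.

[LZ] S. Lamy, S. Zimmermann. *Signature morphisms from the Cremona group over a non-closed field.* arXiv:1707.07955.

[M1] Yu. I. Manin. *Cubic Forms: Algebra, Geometry, Arithmetic.* Second edition, North-Holland, 1986.

[M2] Yu. I. Manin. *Mordell–Weil problem for cubic surfaces.* CRM Proc. Lecture Notes 11, Amer. Math. Soc., 1997, 313–318; arXiv:alg-geom/9407009.

[N] M. H. A. Newman. *On theories with a combinatorial definition of "equivalence".* Ann. of Math. 43 (1942), 223–243.

[S] S. Siksek. *On the number of Mordell–Weil generators for cubic surfaces.* arXiv:1012.1838.
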